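\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\mb}{\mathbf}

\begin{document}
\title{Spatial Scale Invariance Holds Within a Factor of Two in Every Fading Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Gou, and Jafar conjectured that multiplying the number of antennas at every node of a wireless network by $q$ multiplies its degrees of freedom (DoF) by $q$. This paper proves the conjecture up to absolute constants for all full-duplex Gaussian networks with generic bounded fading or Rayleigh fading and global channel knowledge. The DoF regions of the original and scaled networks satisfy $\frac{2q}{3}\mathcal D_1\subseteq\mathcal D_q\subseteq 2q\,\mathcal D_1$. The topology and the message sets are arbitrary, and relaying, feedback, cooperation, and nonlinear coding are allowed. Neither region is computed. Instead, each network is made to run the codes of the other by means of polynomial signals and a differential operator. The outer bound remains valid for arbitrary bounded channels in the scaled network, and in this form the factor $2q$ is optimal for every $q$. Under Rayleigh fading it also holds at finite power, with a penalty that does not depend on the network size.
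\end{abstract}

\section{Introduction}
The capacity of a point-to-point fading link at high signal-to-noise ratio grows in proportion to the number of antennas at its two ends \cite{Telatar}. In terms of degrees of freedom (DoF), antennas on such a link are therefore interchangeable with bandwidth. In a network the comparison is less clear. Additional bandwidth yields diagonal channel matrices, which commute, and interference alignment exploits this property \cite{CJ}. Additional antennas yield full matrices, which do not commute but have many more parameters.

Whether the DoF of a general network scale with the spatial dimension was posed as an open problem by Jafar \cite{Jafar}. Wang, Gou, and Jafar \cite{WGJ} conjectured that, for generic channels and global channel knowledge, scaling all antenna numbers by $q$ scales the DoF by $q$. This is known as \emph{spatial scale invariance}. The evidence comes from networks whose DoF have been computed, such as the two-user interference channel \cite{JF}, and interference and X networks with equal antenna numbers \cite{CJ,SGGJ}. Such computations are unavailable for most networks with relays or with limited cooperation \cite{EAV}.

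Two networks can also be compared without computing their DoF, by letting one emulate the other. Ergodic interference alignment \cite{NGJV} combines two time slots so that unwanted gains cancel, and slot matching has been used in relay networks as well \cite{JCJ}. Cancelling the off-diagonal entries of every $q\times q$ link in this way gives a gain of $q/2$. In the opposite direction, emulating a $q\times q$ link entry by entry takes $q^2$ slots. The rectangular matrix multiplication bound of Lotti and Romani \cite{LR} lowers the number of scalar products per vector to $q^{1+o(1)}$.

To the best of our knowledge, it has not been shown that the gain from scaling is at most a universal constant times $q$, or that it always exceeds the fraction one half given by slot pairing. This paper proves both statements. Our contributions are the following:
\begin{itemize}
\item We show that $2q$ uses of the original network asymptotically emulate one use of the scaled network, whatever its bounded channel law. Hence the DoF grow by at most $2q$. In this generality the factor is optimal.
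\item We show that three uses of the scaled network asymptotically emulate $2q$ uses of the original one. Hence the DoF grow by at least $2q/3$.
\item For Rayleigh fading, we obtain an outer bound on the capacity region at every power, with explicit constants that are independent of the network.
\item We prove that, as $q$ grows, the constants $2$ and $2/3$ are the best possible for linear conversions between generic channels that treat all antennas alike.
\end{itemize}
These results establish the conjecture up to constant factors. They do not decide the exact equality, and they require the emulating network to be time-varying.

Our constructions use several known ideas. Polynomial signal spaces that are almost invariant under all channel gains originate in \cite{CJ}, and were used in \cite{SA} to change the effective gains of a hop. Running many copies of a code side by side is the stacking technique of \cite{KEM}. Recovering a first-order coefficient by interpolation is familiar from approximate bilinear algorithms \cite{Bini}.

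Section~\ref{sec:model} describes the model and reduces emulation to a matrix identity. Sections~\ref{sec:outer} and~\ref{sec:inner} derive the outer and inner bounds. Section~\ref{sec:cons} combines them and examines the constants, and Section~\ref{sec:concl} concludes.

\textit{Notation}: Bold lower and upper case letters denote vectors and matrices. The spectral norm is $\|\cdot\|_2$, and $\diag(\cdot)$ forms a block-diagonal matrix. The circularly symmetric Gaussian law is $\mathcal{CN}(\cdot,\cdot)$, and $\Law(X)$ is the law of $X$. Inequalities between measures hold on every measurable set. For $q\times q$ arrays, $\langle\mb A,\bz\rangle=\sum_{r,s}A_{rs}\zeta_{rs}$.

\section{System Model, Network Emulation, and Polynomial Signals}\label{sec:model}
\subsection{Network Model}
A network has finitely many full-duplex nodes, each with finitely many transmit and receive antennas. Let $\mathcal E$ be the set of pairs $e=(i,m)$ such that receive antenna $i$ hears transmit antenna $m$. In the network of \emph{scale} $q$, every antenna is replaced by a group of $q$ antennas, and
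\begin{equation}\label{eq:model}
\mb y_i[t]=\sum_{m:(i,m)\in\mathcal E}\mb H^{im}[t]\,\mb x_m[t]+\mb w_i[t].
\end{equation}
The noise vectors are independent and $\mathcal{CN}(\mb 0,\mb I_q)$. The \emph{state} $\mb H[t]=(\mb H^e[t])_{e\in\mathcal E}$ belongs to $\mathcal H_q=(\C^{q\times q})^{\mathcal E}$. States are drawn independently over time from a law $\mu$, and every node knows the present and past states. Scale $1$ is the original network, whose nodes may already have several antennas.

We call a law \emph{generic} if it has a density on $\mathcal H_q$, and \emph{bounded} if its support is bounded. Thus a constant channel is bounded but not generic. The \emph{Rayleigh law} $\rho_q$ has independent entries, those of $\mb H^e$ being $\mathcal{CN}(0,\beta_e)$, where $\beta_e>0$ does not depend on $q$.

There are $K$ independent uniform messages. Each node knows an arbitrary subset of them and demands an arbitrary subset. In a code of length $N$, a node's input is a function of its messages, its past outputs, and the known states. Its total energy is at most $NP$ for all values of these arguments. A rate vector $\mb R$ is achievable if, for every $\epsilon>0$, there are arbitrarily long codes with error probability at most $\epsilon$ in which message $k$ takes at least $2^{N(R_k-\epsilon)}$ values. These vectors form the capacity region $\mathcal C_q(P;\mu)$. The DoF region $\mathcal D_q(\mu)$ is the closure of the set of limits of $\mb R(P)/\log_2P$ as $P\to\infty$, with $\mb R(P)\in\mathcal C_q(P;\mu)$.

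\begin{remark}
A constraint on the expected energy gives the same DoF region. Indeed, silence a node when its energy would exceed $NP/\epsilon$. By Markov's inequality, this adds at most $\epsilon$ per node to the error probability. Independent repetitions, protected by the outer code of Appendix~\ref{app:emu}, remove these errors at the cost of a fraction $O(\epsilon)$ of the rate.
\end{remark}

\subsection{Network Emulation}
Suppose that a \emph{physical} network of scale $q$ is to run a code written for a \emph{target} network of scale $p$ with the same topology. A \emph{conversion} with $L$ slots and $J$ uses consists of fixed matrices $\mb U\in\C^{pJ\times qL}$ and $\mb V\in\C^{qL\times pJ}$, together with jointly distributed physical states $\mb G_1,\ldots,\mb G_L\in\mathcal H_q$ and target states $\mb F_1,\ldots,\mb F_J\in\mathcal H_p$, such that
\begin{equation}\label{eq:conv}
\mb U\,\diag(\mb G_1^e,\ldots,\mb G_L^e)\,\mb V=\diag(\mb F_1^e,\ldots,\mb F_J^e)
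\end{equation}
for every $e\in\mathcal E$. If all transmitters precode with $\mb V$ and all receivers combine with $\mb U$, then $L$ physical slots act as $J$ target uses on all links at once. Put $\Gamma=\|\mb U\|_2^2\|\mb V\|_2^2$.

\begin{lemma}\label{lem:emu}
Suppose that a conversion satisfies
\begin{equation}\label{eq:dom}
\sum_{\ell=1}^L\Law(\mb G_\ell)\le a\nu,\qquad \sum_{\tau=1}^J\Law(\mb F_\tau)\ge b\mu
\end{equation}
for laws $\nu,\mu$ and numbers $a,b>0$. Let $\theta=b/a$. Then, for every $P>0$,
\begin{equation}
\theta\,\mathcal C_p(P;\mu)\subseteq\mathcal C_q(\theta\Gamma P;\nu).
\end{equation}
In particular, $\theta\,\mathcal D_p(\mu)\subseteq\mathcal D_q(\nu)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:emu}.
\end{proof}
Only marginal laws appear in \eqref{eq:dom}. The states of one conversion may thus be strongly dependent, because the nodes can wait until suitable slots occur.

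\subsection{Polynomial Signals}
Let $Q=q^2$ and let $\bz=(\zeta_{rs})$ be a $q\times q$ array of variables. Denote by $\mathcal P_n$ the space of polynomials of degree less than $n$ in each variable, with the Euclidean norm of the coefficients. Let $\mathcal T_n$ be the set of the $n^Q$ arrays whose entries are $n$-th roots of unity. Sampling $\mathcal P_n$ on $\mathcal T_n$ is a discrete Fourier transform, so it is $n^{Q/2}$ times a unitary map. For a vector of polynomials $\mb f\in\mathcal P_n^q$, define $\nabla\mb f\in\mathcal P_n^q$ by
\begin{equation}
(\nabla\mb f)_r=\sum_{s=1}^q\frac{\partial f_s}{\partial\zeta_{rs}}.
\end{equation}

\begin{lemma}\label{lem:comm}
Let $z(\bz)=c+\kappa\langle\mb A,\bz\rangle$, where $c\in\C$, $\kappa>0$, and $\mb A\in\C^{q\times q}$. For every $\mb f\in\mathcal P_n^q$, we have $z\mb f\in\mathcal P_{n+1}^q$ and
\begin{equation}\label{eq:comm}
\nabla(z\mb f)-z\nabla\mb f=\kappa\mb A\mb f.
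\end{equation}
The norm of $\nabla$ on $\mathcal P_{n+1}^q$ is at most $qn$.
\end{lemma}
\begin{proof}
The polynomial $z$ is affine and $\partial z/\partial\zeta_{rs}=\kappa A_{rs}$, so \eqref{eq:comm} is the product rule. The operator $\nabla$ has $q\times q$ blocks, each of norm at most $n$.
\end{proof}
The left side of \eqref{eq:comm} uses the channel only through the scalar $z$, whereas the right side contains an arbitrary matrix. The operator $\nabla$ does not depend on that matrix, so it serves every link. We use the identity first to create a matrix channel and then to remove one.

\section{Emulation of the Scaled Network and the Outer Bound}\label{sec:outer}
In this section the physical network has scale $1$ and the target network has scale $q$.

\subsection{Transmission Scheme}\label{sec:convI}
Fix $n\ge1$ and $\kappa>0$, and let $c\in\mathcal H_1$ and $\mb F\in\mathcal H_q$. There are $J=n^Q$ target uses, all with state $\mb F$. For each $\bz\in\mathcal T_{n+1}$, there are $2q$ physical slots with gains
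\begin{equation}\label{eq:g}
g^e(\bz)=c^e+\kappa\langle\mb F^e,\bz\rangle.
\end{equation}
Hence $L=2q(n+1)^Q$.

The $J$ input vectors of group $m$ are taken as the coefficients of $\mb f_m\in\mathcal P_n^q$. In the slots belonging to $\bz$, antenna $m$ sends the $q$ entries of $\mb f_m(\bz)$ and the $q$ entries of $(\nabla\mb f_m)(\bz)$. Apart from noise, antenna $i$ observes the samples of
\begin{equation}
\mb u_i=\sum_m g^{im}\mb f_m,\qquad \mb v_i=\sum_m g^{im}\nabla\mb f_m .
\end{equation}
Both lie in $\mathcal P_{n+1}^q$, so they can be interpolated. By Lemma~\ref{lem:comm},
\begin{equation}\label{eq:outI}
\kappa^{-1}(\nabla\mb u_i-\mb v_i)=\sum_m\mb F^{im}\mb f_m .
\end{equation}
The receiver keeps the coefficients of \eqref{eq:outI} that belong to $\mathcal P_n^q$. These are the $J$ target outputs.

The transmit and receive maps are linear and do not depend on $i$, $m$, $c$, or $\mb F$. They therefore satisfy \eqref{eq:conv} for every law of $(c,\mb F)$. The Fourier normalizations cancel in $\Gamma$, which gives
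\begin{equation}\label{eq:parI}
\frac LJ=2q\Big(1+\frac1n\Big)^{Q},\qquad \Gamma\le\frac{(1+q^2n^2)^2}{\kappa^2}.
\end{equation}

\subsection{Outer Bound}
It remains to choose $c$ and $\kappa$ so that the gains \eqref{eq:g} follow the physical fading law.

\begin{theorem}\label{thm:outer}
Consider any network and any $q\ge1$.
\begin{itemize}
\item[(i)] If $\mu_1$ is a generic law on $\mathcal H_1$ and $\mu_q$ is any bounded law on $\mathcal H_q$, then
\begin{equation}\label{eq:outer}
\mathcal D_q(\mu_q)\subseteq2q\,\mathcal D_1(\mu_1).
\end{equation}
\item[(ii)] For every $P>0$ and every integer $\lambda\ge1$,
\begin{equation}\label{eq:finite}
\mathcal C_q(P;\rho_q)\subseteq2q\exp(1/\lambda)\,\mathcal C_1(2\lambda^4q^{13}P;\rho_1).
\end{equation}
In particular, \eqref{eq:outer} holds for the Rayleigh laws.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}
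Part (i) allows the scaled channels to be rank deficient, constant, or chosen by a designer. Any DoF converse for the original fading network thus applies to all of these channels, after multiplication by $2q$. The power penalty in part (ii) is large, but it depends neither on the number of nodes nor on the path gains $\beta_e$.

\section{Emulation of the Original Network and the Inner Bound}\label{sec:inner}
The physical network now has scale $q$ and the target network has scale $1$.

\subsection{Transmission Scheme}\label{sec:convII}
Fix $n\ge1$ and $\kappa>0$. For $c\in\mathcal H_1$ and $\mb A\in\mathcal H_q$, define
\begin{align}
z^e(\bz)&=c^e+\kappa\langle\mb A^e,\bz\rangle,\label{eq:z}\\
\mb G^e(\bz,\xi)&=z^e(\bz)\mb I_q+\xi\mb A^e.\label{eq:G}
\end{align}
For each $\bz\in\mathcal T_n$, there are $2q$ target uses with state $z(\bz)$. For each $\bz\in\mathcal T_{n+1}$ and each $\xi\in\{1-\kappa,1,1+\kappa\}$, there is one physical slot with state $\mb G(\bz,\xi)$. Hence
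\begin{equation}\label{eq:parII}
J=2qn^Q,\qquad L=3(n+1)^Q.
\end{equation}

The $J$ scalar inputs of antenna $m$ are taken as the samples on $\mathcal T_n$ of two vectors $\mb f_m,\mb h_m\in\mathcal P_n^q$. In slot $(\bz,\xi)$, group $m$ sends the value at $\bz$ of
\begin{equation}
\mb f_m+\xi\,(\mb h_m+\kappa^{-1}\nabla\mb f_m).
\end{equation}
The noiseless signal at group $i$ is a polynomial of degree at most two in $\xi$, with coefficients in $\mathcal P_{n+1}^q$. The $L$ slots therefore determine it. Its constant and linear coefficients in $\xi$ are
\begin{align}
\mb u_i&=\sum_m z^{im}\mb f_m,\\
\mb v_i&=\sum_m\big(z^{im}\mb h_m+\mb A^{im}\mb f_m+\kappa^{-1}z^{im}\nabla\mb f_m\big).
\end{align}
By Lemma~\ref{lem:comm}, the last two terms add up to $\kappa^{-1}\nabla\mb u_i$, which the receiver can compute. Consequently,
\begin{equation}\label{eq:outII}
\mb v_i-\kappa^{-1}\nabla\mb u_i=\sum_m z^{im}\mb h_m .
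\end{equation}
The samples of $\mb u_i$ and of \eqref{eq:outII} on $\mathcal T_n$ are the $J$ target outputs. All operations are linear and independent of $i$, $m$, $c$, and $\mb A$, so \eqref{eq:conv} holds for every law of $(c,\mb A)$.

\subsection{Inner Bound}
\begin{theorem}\label{thm:inner}
Consider any network and any $q\ge1$. Suppose that $\mu_1$ is generic and bounded and $\mu_q$ is generic, or that $(\mu_1,\mu_q)=(\rho_1,\rho_q)$. Then
\begin{equation}
\frac{2q}{3}\,\mathcal D_1(\mu_1)\subseteq\mathcal D_q(\mu_q).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:inner}.
\end{proof}
Slot pairing spends one of two slots on the unwanted term $\mb A\mb f$. Here the dimensions occupied by that term also carry the second signal $\mb h$, and only the coefficient of $\xi^2$ is discarded. This requires the target gains \eqref{eq:z} to vary with $\bz$. For that reason, the target law is assumed generic in Theorem~\ref{thm:inner} but not in Theorem~\ref{thm:outer}.

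\section{Consequences and Tightness}\label{sec:cons}
The two theorems give the main result.

\begin{corollary}\label{cor:main}
Suppose that the laws at all scales are generic and bounded, or that all are Rayleigh. Then, for every network and every $q\ge1$,
\begin{equation}\label{eq:main}
\frac23\,\mathcal D_1\subseteq\frac1q\,\mathcal D_q\subseteq2\,\mathcal D_1 .
\end{equation}
In the bounded case, moreover, $\frac1p\mathcal D_p\subseteq\frac2q\mathcal D_q$ for all $p,q\ge1$.
\end{corollary}
\begin{proof}
Only the last claim remains. Regard the network of scale $q$ as an original network, and scale it by $p$. Choose block-diagonal states that split the result into $q$ independent copies of the network of scale $p$. These states are bounded, and the resulting DoF region contains $q\mathcal D_p$. Theorem~\ref{thm:outer}(i) gives $q\mathcal D_p\subseteq2p\,\mathcal D_q$.
\end{proof}

The spatially normalized sum DoF of \cite{WGJ} are obtained by dividing the sum DoF at scale $q$ by $q$ and optimizing over $q$. By \eqref{eq:main}, they lie between one and two times the ordinary sum DoF in every network covered here.

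\begin{remark}
The factor $2q$ in Theorem~\ref{thm:outer}(i) cannot be reduced for any $q$. For $K\ge2$, the single-antenna interference channel has $K/2$ sum DoF when its gains are independent, continuously distributed, and bounded away from zero and infinity \cite{CJ}. At scale $q$, identity direct links and zero cross links give $qK$.
\end{remark}

That example uses nongeneric channels at scale $q$. When both networks are generic, we do not know the best constants in \eqref{eq:main}. The next result shows that no conversion can improve them uniformly in $q$. Table~\ref{tab} collects the bounds.

\begin{proposition}\label{prop}
Let $|\mathcal E|\ge2q-1$, and consider a conversion in which each physical state and each target state has a generic law.
\begin{itemize}
\item[(i)] If the physical scale is $1$ and the target scale is $q$, then $L/J\ge2q-1$.
\item[(ii)] If the physical scale is $q$ and the target scale is $1$, then $J/L\le q(2q-1)/(3q-2)$.
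\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:prop}.
\end{proof}

\begin{table}[t]
\caption{Universal Bounds on the DoF Gain at Scale $q$}\label{tab}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & Elementary & This paper & Limit for conversions\\ \hline
Lower & $q/2$ & $2q/3$ & $q(2q-1)/(3q-2)$\\ \hline
Upper & $O(q^2)$ & $2q$ & $2q-1$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}
In every full-duplex network with generic bounded fading or Rayleigh fading and global channel knowledge, scaling all antenna numbers by $q$ scales the DoF region by a factor between $2q/3$ and $2q$. Antennas and bandwidth are thus interchangeable up to absolute constants, regardless of the size of the network or its traffic. Both bounds follow from one differential identity, which converts between scalar and matrix gains on all links simultaneously.

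Natural extensions are to find the best constants when both networks are generic, to reduce the power penalty in \eqref{eq:finite}, and to treat nodes with only local channel knowledge.

\appendix
\subsection{Useful Lemmas}
\begin{lemma}\label{lem:near}
Let $\nu$ be a law with density $\varphi$ on a Euclidean space, and fix an integer $S$ and $\eta>0$. If the affine maps $\Psi_1,\ldots,\Psi_S$ are sufficiently close to the identity, there is a measure $\sigma$ of mass at least $1-\eta$ whose image under each $\Psi_s$ is at most $\nu$. Its density depends measurably on the maps.
\end{lemma}
\begin{proof}
Let $\varphi_s=|\det\Psi_s|\,\varphi\circ\Psi_s$, where $\det\Psi_s$ is the real Jacobian. The map $\Psi_s$ carries $\varphi_s$ to $\varphi$. Give $\sigma$ the density $\min_s\varphi_s$. Its mass is at least $1-\sum_s\|\varphi_s-\varphi\|_{L^1}$. Each of these norms tends to zero as $\Psi_s$ tends to the identity. This is clear for continuous $\varphi$ with compact support, and follows in general by approximation in $L^1$.
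\end{proof}

\begin{lemma}[Landsberg and Ottaviani \cite{LO}]\label{lem:LO}
For $j=1,\ldots,2q-1$, let $\mb C_j:\Lambda^{q-1}\C^{2q-1}\to\Lambda^q\C^{2q-1}$ be exterior multiplication by the $j$-th basis vector. There exist $\mb A_j\in\C^{q\times q}$ such that $\sum_j\mb C_j\otimes\mb A_j$ is invertible.
\end{lemma}
This is the injectivity statement behind the border rank bound $2q^2-q$ in \cite{LO}. We use it only for Proposition~\ref{prop}.

\subsection{Proof of Lemma~\ref{lem:emu}}\label{app:emu}
Rescale $\mb U$ and $\mb V$ so that $\|\mb U\|_2=1$ and $\|\mb V\|_2^2=\Gamma$. Fix $\mb R\in\mathcal C_p(P;\mu)$ and a small $\epsilon>0$. Take a target code of length $N\ge1/\epsilon$, with error probability at most $\epsilon$ and message set sizes $m_k\ge2^{N(R_k-\epsilon)}$. Partition both state spaces into countably many measurable cells of diameter at most $\delta$.

For a large integer $B$, we run $M=\lfloor bB\rfloor$ copies of this code over $N$ epochs. Each epoch has $T=\lceil aB\rceil$ physical slots and performs one step of all copies. The nodes may use shared and private randomness until the last step of the proof.

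\textit{Step 1: Scheduling.} In each epoch, use shared randomness to draw an independent state from $\mu$ for every copy, and $B$ independent realizations of the conversion, called batches. Assign as many copies as possible to distinct target uses of these batches, subject to the two states lying in the same cell. When the state of a physical slot is revealed, assign the slot to the first unfilled batch slot whose state lies in the same cell. If there is none, all nodes stay silent. This rule is causal.

In each cell, either matching pairs up the smaller of the demand and the supply. By the law of large numbers and \eqref{eq:dom}, the limit of the demand divided by $B$ is at most the limit of the supply divided by $B$. Finitely many cells contain all but an arbitrarily small fraction of the demand. Hence both matchings leave an expected $o(B)$ demands unmatched.

Call a batch complete if all its $L$ slots are filled. Call a copy good if it is assigned to a complete batch in every epoch. An unfilled slot affects at most $J$ copies, and $N$ is fixed. The expected fraction of good copies therefore tends to one as $B\to\infty$.

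\textit{Step 2: Signaling.} At the start of an epoch, each node computes its next input in every copy from that copy's messages, states, and emulated outputs so far. For each batch, each transmit group stacks its $J$ inputs, with zeros in unassigned positions, and multiplies by $\mb V$. It sends the resulting blocks in the assigned slots. For a complete batch, each receive group stacks its $L$ observations, multiplies by $\mb U$, and adds independent $\mathcal{CN}(\mb 0,\mb I-\mb U\mb U^H)$ noise. The blocks of the result are the emulated outputs. A copy that is not in a complete batch gets output zero.

The target encoders meet their energy constraint for all arguments. Each node thus spends at most $\Gamma MNP\le NT\theta\Gamma P$, as required.

\textit{Step 3: Error probability of one copy.} Condition on all physical states and on all random choices in Step~1, and fix a good copy with states $\mb F[1],\ldots,\mb F[N]$. By \eqref{eq:conv}, its output in epoch $t$ is
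\begin{equation}
\sum_m\mb F^{im}[t]\,\mb x_m[t]+\boldsymbol\Delta_i[t]+\tilde{\mb w}_i[t].
\end{equation}
The noise vectors $\tilde{\mb w}_i[t]$ are $\mathcal{CN}(\mb 0,\mb I_p)$, independent across groups and copies, and independent of the messages and earlier epochs. The term $\boldsymbol\Delta_i[t]$ comes from the mismatch within cells. It is a linear function of the inputs of at most $J$ copies, so it is determined at the start of the epoch. Every input has norm at most $\sqrt{NP}$. Therefore
\begin{equation}
\sum_i\|\boldsymbol\Delta_i[t]\|^2\le C\delta^2,
\end{equation}
where $C$ is independent of $B$ and $\delta$.

Compare the whole system with the one in which $\boldsymbol\Delta_i[t]$ is set to zero for this copy only. By the chain rule, the relative entropy between the two laws of all messages and emulated outputs is at most $NC\delta^2$ nats. Choose $\delta$ so that $NC\delta^2\le2\epsilon^2$. By Pinsker's inequality, the two error probabilities of the copy differ by at most $\epsilon$.

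In the second system the copy evolves exactly as in the target network with the given states. Before conditioning, these states are independent with law $\mu$. Suppose that the messages of each copy are uniform, mutually independent, and independent of the schedule. Averaging then shows that, for large $B$, the expected fraction of copies with any decoding error is at most $3\epsilon$.

\textit{Step 4: Outer code.} Let $\gamma=\sqrt{3\epsilon}$. A Hamming ball of radius $2\gamma M$ in $\mathbb Z_{m_k}^M$ has at most $2^Mm_k^{2\gamma M}$ elements. A greedy choice thus gives a code with minimum distance greater than $2\gamma M$ and at least $2^{-M}m_k^{(1-2\gamma)M}$ words. Encode the $k$-th message of the physical network with this code. Add an independent, shared, uniform word, and give one symbol to each copy. This ensures the assumption in Step~3, and a node that knows the message knows all its symbols.

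By Markov's inequality, with probability at least $1-\gamma$, at most $\gamma M$ copies are in error. In that event all demanded messages are recovered. The rate of message $k$ is at least
\begin{equation}
\frac MT\big[(1-2\gamma)(R_k-\epsilon)-\epsilon\big].
\end{equation}
Finally, fix the shared and private randomness at a value for which the error probability is at most $\gamma$. The energy bound holds for every such value. Letting $B\to\infty$ and then $\epsilon\to0$ shows that $\theta\mb R$ is achievable. The DoF statement follows because $\theta\Gamma$ does not depend on $P$.

\subsection{Proof of Theorem~\ref{thm:outer}}\label{app:outer}
We use the conversion of Section~\ref{sec:convI}.

(i) Fix $n$ and $0<\eta<1$, and draw $\mb F$ from $\mu_q$. Given $\mb F$, the maps $c\mapsto g(\bz)$ in \eqref{eq:g} are finitely many translations of $\mathcal H_1$. Since $\mu_q$ is bounded, they tend to the identity as $\kappa\to0$, uniformly in $\mb F$. For a small fixed $\kappa$, apply Lemma~\ref{lem:near} to $\mu_1$ and these maps, and draw $c$ from the resulting measure after normalization. Each physical state then has conditional law at most $\mu_1/(1-\eta)$.

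Thus \eqref{eq:dom} holds with $a=L/(1-\eta)$ and $b=J$. Lemma~\ref{lem:emu} and \eqref{eq:parI} give
\begin{equation}
\frac{1-\eta}{2q(1+1/n)^Q}\,\mathcal D_q(\mu_q)\subseteq\mathcal D_1(\mu_1).
\end{equation}
The right side is closed, so we may let $\eta\to0$ and $n\to\infty$.

(ii) Draw $\mb F$ from $\rho_q$, and set $c=0$ and $\kappa=1/q$. All entries of $\bz$ have modulus one. For each $\bz$, the gains $g^e(\bz)$ are therefore independent and $\mathcal{CN}(0,\beta_e)$. Hence \eqref{eq:dom} holds with $a=L$ and $b=J$. For $n=\lambda q^2$, \eqref{eq:parI} yields
\begin{equation}
\frac1\theta\le2q\exp(1/\lambda),\qquad
\theta\Gamma\le\frac q2(1+\lambda^2q^6)^2\le2\lambda^4q^{13}.
\end{equation}
Lemma~\ref{lem:emu} now gives \eqref{eq:finite}. The DoF statement follows by letting $P\to\infty$ and then $\lambda\to\infty$.

\subsection{Proof of Theorem~\ref{thm:inner}}\label{app:inner}
We use the conversion of Section~\ref{sec:convII}. For fixed $n$, we construct $\kappa$ and a law of $(c,\mb A)$ such that \eqref{eq:dom} holds with $b/a$ arbitrarily close to $J/L$. The theorem then follows from Lemma~\ref{lem:emu}, because $J/L\to2q/3$ by \eqref{eq:parII}. Operations on states are understood link by link.

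Write $\mb A=\mb G_0-c\mb I_q$, and consider the finitely many linear maps
\begin{equation}\label{eq:Psi}
(c,\mb G_0)\mapsto\big(z(\bz),\mb G(\bz,\xi)\big),
\end{equation}
where $\bz\in\mathcal T_n\cup\mathcal T_{n+1}$ and $\xi\in\{1-\kappa,1,1+\kappa\}$. By \eqref{eq:z} and \eqref{eq:G}, they tend to the identity of $\mathcal H_1\times\mathcal H_q$ as $\kappa\to0$. Fix $0<\eta<1$.

\textit{Bounded case.} For small $\kappa$, apply Lemma~\ref{lem:near} to $\mu_1\otimes\mu_q$ and the maps \eqref{eq:Psi}. This gives a measure $\sigma_1$ on the pairs $(c,\mb A)$, of mass at least $1-\eta$. Its image under each physical state is at most $\mu_q$, and its image under each target state is at most $\mu_1$. Subtract the sum of the $J$ target images from $J\mu_1$. The remainder $\mu'$ is a nonnegative measure of mass at most $J\eta$, concentrated on the support of $\mu_1$.

We cover this remainder with a second measure. Fix $\bz_0\in\mathcal T_n$. For $z_0$ in the support of $\mu_1$, use the parametrization
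\begin{equation}
\mb A=\mb G_0-z_0\mb I_q,\qquad c=z_0-\kappa\langle\mb A,\bz_0\rangle.
\end{equation}
Then $z(\bz_0)=z_0$, and
\begin{equation}
\mb G(\bz,\xi)=\mb G_0+\kappa\langle\mb A,\bz-\bz_0\rangle\mb I_q+(\xi-1)\mb A .
\end{equation}
These are affine functions of $\mb G_0$. They tend to the identity as $\kappa\to0$, uniformly in the bounded parameter $z_0$. For small $\kappa$, Lemma~\ref{lem:near} therefore provides a conditional law of $\mb G_0$ given $z_0$ under which each physical state has law at most $2\mu_q$. Integrating it against $\mu'(dz_0)$ gives a measure $\sigma_2$ on the pairs $(c,\mb A)$. Its image under $z(\bz_0)$ is $\mu'$, and its image under each physical state is at most $2J\eta\mu_q$.

For $\sigma_1+\sigma_2$, the target images add up to at least $J\mu_1$, and the physical images add up to at most $L(1+2J\eta)\mu_q$. Normalizing this measure to a probability law gives \eqref{eq:dom} with
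\begin{equation}
\frac ba=\frac{J}{L(1+2J\eta)},
\end{equation}
which tends to $J/L$ as $\eta\to0$.

\textit{Rayleigh case.} Comparing densities shows that, for covariance matrices $\mb 0\prec\boldsymbol\Sigma\preceq\boldsymbol\Sigma'$,
\begin{equation}\label{eq:gauss}
\mathcal{CN}(\mb 0,\boldsymbol\Sigma)\le\frac{\det\boldsymbol\Sigma'}{\det\boldsymbol\Sigma}\,\mathcal{CN}(\mb 0,\boldsymbol\Sigma').
\end{equation}
Draw $c/\sqrt{1+\eta}$ from $\rho_1$ and, independently, $\mb G_0/\sqrt{1-\eta}$ from $\rho_q$. The maps \eqref{eq:Psi} are complex linear, so all states are circularly symmetric Gaussian. For small $\kappa$, each target covariance exceeds that of $\rho_1$, and each physical covariance is positive definite and smaller than that of $\rho_q$. By \eqref{eq:gauss}, condition \eqref{eq:dom} holds with $a=\omega L$ and $b=J/\omega$, where $\omega$ is the largest of the determinant ratios involved. This number tends to one as $\kappa\to0$ and then $\eta\to0$.

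\subsection{Proof of Proposition~\ref{prop}}\label{app:prop}
The matrices $\mb C_j$ of Lemma~\ref{lem:LO} are square, of size $\alpha=\binom{2q-1}{q}$. For scalars $z_j$, the matrix $\sum_jz_j\mb C_j$ is exterior multiplication by one vector. Its rank is therefore at most
\begin{equation}
\binom{2q-2}{q-1}=\frac{\alpha q}{2q-1}.
\end{equation}
For $q\times q$ matrices with a joint density, $\sum_j\mb C_j\otimes\mb A_j$ has rank $\alpha q$ almost surely, since its determinant is a nonzero polynomial by Lemma~\ref{lem:LO}.

Choose distinct links $e_1,\ldots,e_{2q-1}$ and put
\begin{equation}
\boldsymbol\Phi_G=\sum_j\mb C_j\otimes\diag(\mb G_1^{e_j},\ldots,\mb G_L^{e_j}).
\end{equation}
Define $\boldsymbol\Phi_F$ in the same way from the target states. The ranks of these matrices add over the slots and uses, respectively. By \eqref{eq:conv},
\begin{equation}
\boldsymbol\Phi_F=(\mb I_\alpha\otimes\mb U)\,\boldsymbol\Phi_G\,(\mb I_\alpha\otimes\mb V).
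\end{equation}
In case (i), we obtain $\alpha qJ=\rank\boldsymbol\Phi_F\le\rank\boldsymbol\Phi_G\le\alpha qL/(2q-1)$, which is the claim.

In case (ii), the target gains are almost surely nonzero, so $\mb U$ and $\mb V$ have rank $J$. Applying Sylvester's rank inequality twice gives
\begin{equation}
\frac{\alpha qJ}{2q-1}\ge\rank\boldsymbol\Phi_F\ge\alpha qL-2\alpha(qL-J).
\end{equation}
This rearranges to $J/L\le q(2q-1)/(3q-2)$.

\end{document}
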